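\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\mcl}{m_{\mathrm{cl}}}
\newcommand{\mdiag}{m_{\mathrm{diag}}}
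\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\begin{document}

\title[Universal forms of large rank]{Universal quadratic forms need $\Delta^{1/2-\varepsilon}$ variables over a positive proportion of quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer and Kala constructed a diagonal universal quadratic form in $\Delta^{1/2+o(1)}$ variables or fewer over every real quadratic field of discriminant $\Delta$. We prove unconditionally that, for every $\varepsilon>0$, a positive proportion of real quadratic fields have no classical universal form in fewer than $\Delta^{1/2-\varepsilon}$ variables. The same holds for the totally real quadratic extensions of any totally real field, and hence for a positive proportion of all totally real quartic fields. The proof rests on an arcsine law for the norms of ambiguous principal ideals.
\end{abstract}

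\maketitle

\section{Introduction}

Four squares are enough to represent every positive integer. Siegel \cite{Si} showed that sums of squares represent all totally positive integers in only one other totally real field, namely $\Q(\sqrt5)$. Over the remaining fields one has to allow other forms, and the basic question is how many variables they need.

Let $K$ be a totally real field of discriminant $\Delta=\Delta_K$. A totally positive definite quadratic $\co_K$-lattice $(\Lambda,Q)$ with $Q(\Lambda)\subset\co_K$ is \emph{universal} if it represents every totally positive element of $\co_K$. It is \emph{classical} if the symmetric bilinear form $B$ with $B(v,v)=Q(v)$ takes values in $\co_K$. We write
$$m(K)\leq \mcl(K)\leq \mdiag(K)$$
for the least rank of a universal lattice, of a classical universal lattice, and of a diagonal universal form.

Small values do occur. Kim \cite{Ki} found universal forms in eight variables over infinitely many real quadratic fields, and the three fields with a classical universal ternary form were recently shown to be the only ones \cite{KKOY}. On the other hand, Blomer and Kala \cite{BK1,Ka} discovered that the ranks are unbounded. For real quadratic fields they proved \cite[Theorems 1 and 2]{BK2} that
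\begin{equation}\label{upper}
\mdiag(K)\ll \Delta^{1/2}(\log\Delta)^2,
\end{equation}
and that $\mdiag(K)\gg\Delta^{1/2}$ when $K$ has a unit of norm $-1$. Such fields have density zero, so this leaves open whether \eqref{upper} is close to the truth for a substantial share of all fields. Kala, Yatsyna and \.Zmija \cite{KYZ} showed that the fields of bounded rank have density zero, and they give the lower bounds $\mcl(K)\geq\Delta^{1/12-\varepsilon}$ and $m(K)\geq\Delta^{1/24-\varepsilon}$ for almost all real quadratic fields (see also the remarks at the end of this paper).

In higher degree there are power lower bounds for various families \cite{Ya1,KT,Man,Ol}. Most recently, Yatsyna \cite{Ya2} proved $\mcl(K)\gg_d\Delta^{1/2}$ for totally real cyclic fields of degree $d$ and prime conductor. The number of these fields with $\Delta\leq X$ is of order $X^{1/(d-1)}/\log X$.

Our main result comes arbitrarily close to the exponent $1/2$ on sets of positive density. We fix a totally real field $F$ and measure densities among the totally real quadratic extensions $K/F$, ordered by discriminant. Put
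$$\kappa=\prod_{j\geq2}(1-2^{-j})=0.5775\ldots$$

\begin{theorem}\label{main 1}
Let $F$ be a totally real field and $0<\theta<1/2$. The totally real quadratic extensions $K/F$ with
$$\mcl(K)\geq\Delta^{\theta}\qquad\text{and}\qquad m(K)\geq\Delta^{c_F\theta}$$
have lower density at least
$$\frac{2\kappa}{\pi}\arcsin\sqrt{\frac12-\theta}.$$
Here $c_F>0$ depends only on $F$, and $c_\Q=1/2$.
\end{theorem}

For example, more than $19\%$ of all real quadratic fields satisfy $\mcl(K)\geq\Delta^{1/4}$, and more than $3.6\%$ satisfy $\mcl(K)\geq\Delta^{0.49}$. By \eqref{upper}, the exponent $1/2$ is best possible for $F=\Q$, both for classical and for diagonal forms.

A field of degree $d$ arises from only boundedly many extensions of a given $F$ of degree $d/2$, and there are $O(X)$ quartic fields of discriminant up to $X$ \cite{Bh}. Thus we obtain the following.

\begin{cor}\label{all degrees}
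Let $d$ be even and $\varepsilon>0$. For large $X$, there are $\gg_{d,\varepsilon}X$ totally real fields $K$ of degree $d$ with $\Delta\leq X$ and $\mcl(K)\geq\Delta^{1/2-\varepsilon}$. For $d=2$ and $d=4$, they make up a positive proportion of all totally real fields of degree $d$.
\end{cor}

Lower bounds for the rank come from \emph{principal} ideals of small norm, and it is hard to produce these without knowing that the class number is small. We avoid the class number by working with ramified primes. Hilbert's Theorem 90 supplies a product of ramified primes that has a totally positive generator, up to an ideal of $F$. If this product makes up most of the different, then the rank is large. To describe how often this happens, let $W_K$ be the group of classes $a\in F^\times/F^{\times2}$ that are totally positive, are norms from $K$, and have even valuation at every prime unramified in $K$. This finite group is never trivial (Lemma \ref{ambiguous}). Let $|a|$ be the norm of the product of the primes at which $a$ has odd valuation, and put
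$$A(t)=\frac2\pi\arcsin\sqrt{1-t}.$$

\begin{theorem}\label{main 2}
Let $0<t<1$. The totally real quadratic extensions $K/F$ for which $W_K=\{1,a\}$ with $|a|>\Delta^t$ have density $\kappa A(t)$.
\end{theorem}

For $F=\Q$, the condition $\#W_K=2$ says that the narrow class group has no element of order four. That this has density $\kappa$ was predicted by Gerth \cite{Ge} and proved by Fouvry and Kl\"uners \cite{FK}. In this case $|a|$ is the squarefree part of $2+\Tr\eta$, where $\eta$ is the totally positive fundamental unit, and Theorem \ref{main 2} determines the distribution of its size.

Section \ref{sec:lower} passes from a large ambiguous ideal to a large rank, using a relative version of the trace argument of Yatsyna \cite{Ya1} and Kala and Tinkov\'a \cite{KT}. The remaining sections prove Theorem \ref{main 2}. We use the method of moments and of linked variables due to Heath-Brown \cite{HB} and Fouvry and Kl\"uners \cite{FK}, carried out over $F$ while keeping track of the size of a divisor. The arcsine function enters as in the theorem of Deshouillers, Dress and Tenenbaum \cite{DDT} on random divisors.

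\section{Preparation: Ambiguous elements}\label{sec:prep}

\subsection{Basic notation}
Throughout, $F$ is a fixed totally real field of degree $n$, on which all implied constants may depend. The field $K=F(\sqrt\delta)$ is a totally real quadratic extension, $\alpha'$ is the conjugate of $\alpha\in K$ over $F$, and $\Tr\alpha=\alpha+\alpha'$. For an ideal $\fa$ of $F$, we denote by $\N\fa$ its norm, by $\omega(\fa)$ its number of prime factors, and by $\fa^+$ the set of its totally positive elements. The Hilbert symbol at a place $v$ is $(\cdot,\cdot)_v$.

We start with a classical observation from genus theory.

\begin{lemma}\label{ambiguous}
There is a totally positive $\alpha\in K$ such that $\alpha/\alpha'$ is a unit and $a=\alpha\alpha'$ is a nontrivial element of $W_K$.
\end{lemma}

\begin{proof}
The group $E$ of units $\eta$ of $K$ with $\eta\eta'=1$ has rank $n$ and contains $-1$, so $E/E^2$ has order $2^{n+1}$. An element of $E$ has the same sign at the two places above each real place of $F$, so at most $2^n$ signatures occur. Hence there is a totally positive $\eta\in E\setminus E^2$.

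Put $\alpha=1+\eta$, so that $\alpha/\alpha'=\eta$. The ideal $(\alpha)$ equals its conjugate, and therefore $a=\alpha\alpha'$ has even valuation at all unramified primes. Thus $a\in W_K$. If $a=c^2$ with $c\in F$, then $\eta=(\alpha/c)^2$ and $\alpha/c\in E$, contrary to the choice of $\eta$.
\end{proof}

\subsection{Coordinates}\label{sec:coord}
Fix a finite set $S$ of places of $F$, containing the real and the dyadic ones, such that the ring $\co_S$ of $S$-integers is a principal ideal domain. Put $s=\#S$ and
$$G=\prod_{v\in S}F_v^\times/F_v^{\times2},\qquad U=\co_S^\times/\co_S^{\times2}.$$
These are $\F_2$-vector spaces of dimensions $2s$ and $s$. We write $G$ additively, and equip it with the nondegenerate symmetric pairing defined by $(-1)^{\langle x,y\rangle}=\prod_{v\in S}(x_v,y_v)_v$. It satisfies $\langle x,x\rangle=\langle-1,x\rangle$.

The map $U\to G$ is injective, because $F$ has no unramified quadratic extension in which all places of $S$ split. By Hilbert reciprocity, its image is its own orthogonal complement. Fix a subspace $C$ with $G=U\oplus C$. The pairing between $U$ and $C$ is then perfect.

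Call an ideal of $\co_F$ \emph{admissible} if it is squarefree and coprime to $S$. For each prime $\fp\notin S$, choose a generator $[\fp]$ of $\fp\co_S$ whose image in $G$ lies in $C$. For admissible $\fn$, put $[\fn]=\prod_{\fp\mid\fn}[\fp]$, and call the image of $[\fn]$ in $C$ the \emph{class} of $\fn$. For $u\in U$ and coprime admissible $\fm,\fn$, quadratic reciprocity reads
\begin{equation}\label{reciprocity}
\leg{u}{\fn}=(-1)^{\langle u,[\fn]\rangle},\qquad \leg{[\fm]}{\fn}\leg{[\fn]}{\fm}=(-1)^{\langle[\fm],[\fn]\rangle}.
\end{equation}
In particular, the class of $\fn$ is detected by the characters $(u/\cdot)$ with $u\in U$.

Modulo squares, we can write $\delta=u_0[\fn]$ with unique $u_0\in U$ and admissible $\fn$. We divide the extensions $K$ into finitely many families according to the image of $\delta$ in $G$. Within one family, the unit $u_0$, the class $x_*$ of $\fn$, and the ratio $\Delta/\N\fn$ are fixed. It is enough to prove Theorem \ref{main 2} for each family. We fix one, and let $\cf(X)$ be the set of its members with $\N\fn\leq X$.

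By the Hasse norm theorem, $W_K$ is defined by local conditions. At $v\in S$ the condition is positivity if $v$ is real, even valuation if $v$ is finite and split, and being a local norm otherwise. Each of these defines a subgroup of index two on which $(\cdot,\delta)_v$ is trivial. Their product is a subgroup $L\subset G$ of order $2^s$ that depends only on the family, and
\begin{equation}\label{W}
W_K=\bigl\{a=u[\fa]\ :\ u\in U,\ \fa\mid\fn,\ a\in L,\ (a,\delta)_\fp=1\text{ for all }\fp\mid\fn\bigr\}.
\end{equation}
For $a=u[\fa]$ we put $\|a\|=\N\fa$, so that $\|a\|\asymp|a|$.

\section{Lower bound}\label{sec:lower}

\begin{prop}\label{rank}
Let $\alpha$ and $a$ be as in Lemma \ref{ambiguous}, and put $H=|a|\Delta^{-1/2}$. Then
$$\mcl(K)\gg H\qquad\text{and}\qquad m(K)\gg H^{c_F}$$
for some $c_F>0$. One can take $c_\Q=1/2$.
\end{prop}

\begin{proof}
We may assume that $H$ is large. We first find many totally positive elements of $\alpha^{-1}\co_K$ with the same small trace.

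Let $\fa$ be the product of the primes at which $a$ has odd valuation. These primes ramify in $K$, and we let $\fA$ be the product of the primes above them. Since $(\alpha)$ equals its conjugate, $(\alpha)=\fA\fb$ for a fractional ideal $\fb$ of $F$. Put
$$I=\alpha^{-1}\co_K,\qquad \fc=\Tr I.$$
As $\fA$ divides the different of $K/F$, we have $\fc\subset\fb^{-1}$, and so
\begin{equation}\label{contains}
\fc\fA^{-1}\subset I.
\end{equation}
Multiplying $\alpha$ by a totally positive element of $F$, we may assume that $\fc$ belongs to a fixed set of representatives of the narrow ideal classes of $F$. Fix a linear form $\ell$ on $F\otimes\R=\R^n$ that has positive coefficients and is injective on $F$. It attains its minimum on $\fc^+$ at a unique point $\mu$. There are only finitely many possibilities for the pair $(\fc,\mu)$.

Let $\fn_0$ be the product of the primes at which $\delta$ has odd valuation, and let $\fa_0$ be the greatest common divisor of $\fa$ and $\fn_0$. A nondyadic prime ramifies exactly when it divides $\fn_0$, so $\N\fn_0\asymp\Delta$ and $\N\fa_0\asymp|a|$. Define a fractional ideal $\fe$ of $F$ by
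$$\delta\fe^2=\fn_0\fa_0^{-2}.$$
The ideal $\sqrt\delta\,\fe\co_K$ has valuation $-1$ at the primes above $\fa_0$ and nonnegative valuation elsewhere, so it is contained in $\fA^{-1}$. By \eqref{contains}, the nonempty set
$$I_\mu=\{x\in I:\Tr x=\mu\}$$
is invariant under translation by $M=\sqrt\delta\,\fe\fc$.

Choose one embedding of $K$ above each embedding of $F$. This maps $M$ to a lattice in $\R^n$ of covolume $\asymp\N(\delta\fe^2)^{1/2}\asymp H^{-1}$. By Minkowski's theorem, $M$ contains a nonzero vector of length $\ll H^{-1/n}$. Multiplying it by a fixed basis of $\co_F$ gives $n$ linearly independent vectors of $M$ of length $\ll H^{-1/n}$. Hence the covering radius of $M$ is $\ll H^{-1/n}$, and every translate of $M$ has $\gg H$ points in the box $\prod_{v\mid\infty}(0,\mu_v)$. An element of $I_\mu$ is totally positive precisely when it maps into this box. Thus the set $\mathcal X$ of totally positive elements of $I_\mu$ satisfies
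$$\#\mathcal X\gg H.$$

Now let $(\Lambda,Q)$ be a universal lattice of rank $r$. For each $x\in\mathcal X$, the element $\alpha x$ is a totally positive integer, so $\alpha x=Q(v_x)$ for some $v_x\in\Lambda$. Clearly $v_x\neq\pm v_y$ for $x\neq y$. The form
$$b(v,w)=\Tr\bigl(B(v,w)/\alpha\bigr)$$
is totally positive definite on the $2r$-dimensional $F$-vector space spanned by $\Lambda$, and $b(v_x,v_x)=\mu$ for all $x\in\mathcal X$.

Suppose that $\Lambda$ is classical. Then $b$ takes values in $\fc$, and for $x\neq y$ both elements
$$\mu\pm b(v_x,v_y)=\tfrac12\,b(v_x\pm v_y,v_x\pm v_y)$$
lie in $\fc^+$. Their average is $\mu$, so the choice of $\mu$ forces $b(v_x,v_y)=0$. The vectors $v_x$ are therefore pairwise orthogonal, and $2r\geq\#\mathcal X$.

For general $\Lambda$, we have $2b(v_x,v_y)\in\fc$, and its conjugates are bounded in absolute value by those of $2\mu$. So for $x\neq y$, the numbers $\ell(b(v_x,v_y))$ lie in a set $\mathcal E$ of at most $J$ elements, where $J$ depends only on $F$. Since $\ell\circ b$ is a Euclidean inner product and the $v_x$ are distinct vectors of equal length, we may assume $\ell(\mu)\notin\mathcal E$. The polynomial
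$$v\longmapsto\prod_{e\in\mathcal E}\bigl(\ell(b(v_x,v))-e\bigr)$$
on $\Lambda\otimes_\Z\R$ vanishes at $v_y$ if and only if $y\neq x$. These polynomials are linearly independent, and so $\#\mathcal X\leq(2nr+1)^J$.

If $F=\Q$, we take $\fc=\Z$ and $\mu=1$. Then the $\pm v_x$ are roots of the even lattice $(\Lambda,2b)$ of rank $2r$. By the classification of root systems, there are $O(r^2)$ of them.
\end{proof}

\section{Analytic preparation}

From now on, sums over ideals run over admissible ideals unless we say otherwise. We use the standard bound
\begin{equation}\label{weights}
\sum_{\N\fn\leq x}z^{\omega(\fn)}\ll_z x(\log x)^{z-1}\qquad(z>0,\ x\geq2),
\end{equation}
and two results on a nonprincipal ray class character $\chi$ of $F$ whose modulus has norm $q$. Landau's extension of the P\'olya--Vinogradov inequality \cite{La} implies
\begin{equation}\label{landau}
\sum_{\N\fr\leq x}\chi(\fr)\ll q\,x^{1-2/(n+1)},
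\end{equation}
where $\fr$ runs over all integral ideals. The Siegel--Walfisz theorem for $F$ \cite{Go} gives, for any fixed $A_1,A_2>0$,
\begin{equation}\label{SW}
\sum_{\N\fp\leq x}\chi(\fp)\ll x(\log x)^{-A_2}\qquad\text{if }q\leq(\log x)^{A_1}.
\end{equation}
If $u\in U$ and $\fq$ is admissible, then $(u[\fq]/\cdot)$ is a ray class character with a modulus of norm $\ll\N\fq$, which we take to be divisible by all places of $S$. It is principal only if $u=1$ and $\fq=1$.

The next two lemmas are versions over $F$ of the usual tools for sums of Jacobi symbols.

\begin{lemma}\label{bilinear}
There are constants $c_1,c_2>0$ such that, for $x,Z\geq2$ and all coefficients $|\alpha_\fm|,|\beta_\fn|\leq1$,
$$\sum_{\substack{\N\fm,\,\N\fn>Z\\ \N\fm\N\fn\leq x}}\alpha_\fm\beta_\fn\leg{[\fn]}{\fm}\ll xZ^{-c_1}(\log x)^{c_2}.$$
\end{lemma}

\begin{proof}
Split the sum into dyadic ranges $\N\fm\asymp M$, $\N\fn\asymp N$ with $MN\ll x$, and remove the condition $\N\fm\N\fn\leq x$ by Perron's formula. This costs a power of $\log x$. After fixing the classes of $\fm$ and $\fn$, we may assume by \eqref{reciprocity} that $M\geq N$. Call the resulting sum $\Sigma$, and let $j=2n+2$. By H\"older's inequality,
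$$|\Sigma|^j\ll N^{j-1}\sum_\fn\Bigl|\sum_\fm\alpha_\fm\leg{[\fn]}{\fm}\Bigr|^j=N^{j-1}\sum_{\N\fr\ll M^j}\gamma_\fr\sum_\fn\xi_\fn\leg{[\fn]}{\fr},$$
where $|\xi_\fn|=1$, the ideal $\fr$ runs over all ideals coprime to $S$, and $\gamma_\fr$ is bounded by the $j$-fold divisor function. The Cauchy--Schwarz inequality gives
$$|\Sigma|^{2j}\ll N^{2j-2}M^j(\log x)^{j^2}\sum_{\fn_1,\fn_2}\Bigl|\sum_{\N\fr\ll M^j}\leg{[\fn_1][\fn_2]}{\fr}\Bigr|.$$
The terms with $\fn_1=\fn_2$ contribute $O(NM^j)$ to the last sum. By \eqref{landau}, the others contribute $O(N^4M^{j-4})=O(M^j)$. Hence $\Sigma\ll MN^{1-1/(2j)}(\log x)^{j/2}$, and $N\gg Z$.
\end{proof}

\begin{lemma}\label{linear}
Fix $0<z\leq1$, $0<\rho<1$ and $A_1,A_2>0$. Let $\chi=(u[\fq]/\cdot)$ be nonprincipal, with $\N\fq\leq(\log X)^{A_1}$. If $\exp((\log X)^\rho)\leq x\leq X$ and $\N\fr\leq X$, then
$$\sum_{\substack{\N\fm\leq x\\(\fm,\fr)=1}}z^{\omega(\fm)}\chi(\fm)\ll x(\log X)^{-A_2}.$$
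\end{lemma}

\begin{proof}
Put $P=\exp((\log X)^{\rho/2})$. By Rankin's method, the number of $\fm$ with no prime factor of norm exceeding $P$ is $\ll x^{1-1/\log P}(\log P)^{O(1)}$, which is acceptable.

Order the primes by norm, breaking ties arbitrarily, and write each remaining ideal as $\fm=\fm_1\fp$ with $\fp$ its last prime factor. Then $\N\fm_1\leq x/P$. For fixed $\fm_1$, the norm of $\fp$ runs over a subinterval of $(P,x/\N\fm_1]$, with $O(\log X)$ primes omitted because of ties and of the divisors of $\fr$. Since $\N\fq$ is bounded by a fixed power of $\log P$, we see from \eqref{SW} that the sum over $\fp$ is
$$\ll\frac{x}{\N\fm_1}(\log X)^{-A_2-1}+\log X.$$
It remains to sum over $\fm_1$.
\end{proof}

Let $\mathcal N(X)$ be the number of admissible ideals of norm at most $X$. It is asymptotic to a positive constant times $X$. Lemma \ref{linear} with $z=1$ shows that
\begin{equation}\label{family}
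\#\cf(X)\sim2^{-s}\mathcal N(X).
\end{equation}
Finally, we need the arcsine law of \cite{DDT} for admissible ideals.

\begin{lemma}\label{ddt}
For $0\leq t<1$ we have
$$\sum_{\N\fn\leq X}2^{-\omega(\fn)}\,\#\{\fa\mid\fn:\N\fa>X^t\}\sim A(t)\mathcal N(X).$$
\end{lemma}

\begin{proof}
Write $\fn=\fa\fb$. The generating series of the pairs $(\fa,\fb)$ with weight $2^{-\omega(\fn)}$ is
$$\prod_{\fp\notin S}\Bigl(1+\frac{\N\fp^{-w_1}+\N\fp^{-w_2}}2\Bigr)=g(w_1)g(w_2)h(w_1,w_2),$$
where $g(w)=\prod_{\fp\notin S}(1+\frac12\N\fp^{-w})=\sum_m g_mm^{-w}$, and the double Dirichlet series $h$ converges absolutely at $(1,1)$ with $h(1,1)>0$. The function $g$ differs from $\zeta_F^{1/2}$ by an Euler product that converges absolutely for $\Re w>1/2$. So Delange's Tauberian theorem \cite{De} gives $\sum_{m\leq x}g_m\sim cx/\sqrt{\log x}$ with $c>0$. By partial summation,
$$\sum_{\substack{m_1m_2\leq X\\ m_1\leq X^t}}g_{m_1}g_{m_2}=c^2X\int_0^t\frac{dv}{\sqrt{v(1-v)}}+o(X)=2c^2X\arcsin\sqrt t+o(X).$$
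Taking $t=1/2$ and using symmetry, we see that the sum without the condition $m_1\leq X^t$ is $\pi c^2X+o(X)$. By dominated convergence, convolution with $h$ multiplies both main terms by $h(1,1)$. Their ratio is $1-A(t)$.
\end{proof}

\section{Moments}\label{sec:moments}

Call a tuple $(a_1,\dots,a_k)$ of elements of $W_K$ \emph{free} if no nonempty subproduct of it lies in $U\cup\delta U$.

\begin{prop}\label{moments}
Fix $k\geq1$ and $0\leq t<1$. The number of choices of $K\in\cf(X)$ together with a free tuple $(a_1,\dots,a_k)\in W_K^k$ with $\|a_1\|>X^t$ is
$$\bigl(2^kA(t)+o(1)\bigr)\,\#\cf(X).$$
\end{prop}

The proof occupies this section. Implied constants may depend on $k$.

\subsection{A character sum}
Let $V=\F_2^k$, with its standard dot product. Sorting the primes of $\fn$ according to which of the $a_i$ they occur in, we can write uniquely
$$\fn=\prod_{\tau\in V}\fn_\tau,\qquad a_i=u_i\prod_{\tau\in V}[\fn_\tau]^{\tau_i}\qquad(u_i\in U).$$
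The tuple is free if and only if the set $\{\tau:\fn_\tau\neq1\}$ lies in no affine hyperplane of $V$.

For $\lambda\in V$, put $a^\lambda=\prod_i a_i^{\lambda_i}$ and $u^\lambda=\prod_i u_i^{\lambda_i}$. The conditions in \eqref{W} at the primes of $\fn$ are detected by
\begin{equation}\label{detect}
2^{-k\omega(\fn)}\prod_{\fp\mid\fn}\ \sum_{\lambda\in V}(a^\lambda,\delta)_\fp.
\end{equation}
Let $\fp\mid\fn_\tau$. Since $(-\delta,\delta)_\fp=1$, we may replace $a^\lambda$ by $a^\lambda(-\delta)^{\lambda\cdot\tau}$, which has even valuation at $\fp$. This gives
\begin{equation}\label{symbol}
(a^\lambda,\delta)_\fp=\leg{u^\lambda(-u_0)^{\lambda\cdot\tau}}{\fp}\prod_{\sigma\neq\tau}\leg{[\fn_\sigma]}{\fp}^{\lambda\cdot(\sigma+\tau)}.
\end{equation}

Expanding \eqref{detect} amounts to summing over factorizations $\fn_\tau=\prod_\lambda\fm_{(\tau,\lambda)}$. We obtain $4^k$ pairwise coprime variables $\fm_e$, indexed by $e\in V^2$. Fix the $u_i$ and the classes of all the $\fm_e$, for which there are $O(1)$ choices. These data determine whether $\fn$ has class $x_*$, whether the $a_i$ lie in $L$, and all symbols $(u/\fm_e)$ with $u\in U$. Up to a constant sign, the summand is then
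\begin{equation}\label{summand}
2^{-k\omega(\fn)}\prod_{\substack{e=(\tau,\lambda),\ f=(\sigma,\nu)\\ e\neq f}}\leg{[\fm_f]}{\fm_e}^{\lambda\cdot(\sigma+\tau)}.
\end{equation}

Say that $e=(\tau,\lambda)$ and $f=(\sigma,\nu)$ are \emph{linked} if $(\lambda+\nu)\cdot(\tau+\sigma)=1$. If they are linked, exactly one of the two symbols formed from $\fm_e$ and $\fm_f$ occurs in \eqref{summand}. If not, then both occur or neither does, and by \eqref{reciprocity} the pair contributes a constant sign.

\subsection{Error terms}
Put
$$\rho=4^{-k-1},\qquad Y=\exp\bigl((\log X)^\rho\bigr),\qquad Z=(\log X)^{A_0},$$
where $A_0$ is large in terms of $k$ and $F$. We split the sum into $O(1)$ pieces by prescribing, for each $e$, which of the sets $\{1\}$, $(1,Z]$, $(Z,Y]$, $(Y,\infty)$ contains $\N\fm_e$. Freeness depends only on the piece. We call $\fm_e$ \emph{large} if $\N\fm_e>Y$. Three kinds of pieces contribute $o(X)$.

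\medskip

(a) \emph{Fewer than $2^k$ variables are large.} Let $\fr$ be the product of the large variables and $\fm$ the product of the others. By \eqref{weights}, the sum of the absolute values of the terms is at most
$$\sum_{\N\fm\leq Y^{4^k}}2^{k\omega(\fm)}\sum_{\N\fr\leq X/\N\fm}(1-2^{-k})^{\omega(\fr)}\ll X(\log X)^{2^k\rho-2^{-k}}=o(X).$$

(b) \emph{Two linked variables $\fm_e,\fm_f$ both have norm greater than $Z$.} Fix the other variables, and let $\fr$ be their product. The conditions $\N\fn\leq X$ and $\|a_1\|>X^t$ only restrict $\N\fm_e$, $\N\fm_f$ or their product to intervals, and the coprimality of $\fm_e$ and $\fm_f$ is enforced by the symbol. So Lemma \ref{bilinear} bounds the sum over these two variables by $O(X(\N\fr)^{-1}Z^{-c_1}(\log X)^{c_2})$. Summing over the other variables gives $O(XZ^{-c_1}(\log X)^{c_2+4^k})$, which is $o(X)$ for large $A_0$.

\medskip

(c) \emph{Case} (b) \emph{does not apply, and a large variable $\fm_e$ is linked to a variable different from $1$.} Let $\fq$ be the product of the variables linked to $\fm_e$. Then $1<\N\fq\leq Z^{4^k}$. Fix all variables except $\fm_e$, and let $\fr$ be their product. By \eqref{reciprocity}, the summand depends on $\fm_e$ only through $2^{-k\omega(\fm_e)}([\fq]/\fm_e)$. After detecting the class of $\fm_e$, we are left with the nonprincipal characters $(u[\fq]/\cdot)$, summed over ideals coprime to $\fr$ with norm in a subinterval of $(Y,X/\N\fr]$. Lemma \ref{linear} with $A_2=4^k+1$, followed by summation over the other variables, gives $o(X)$.

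\subsection{The remaining pieces}
A set of pairwise unlinked indices has at most $2^k$ elements, with equality only if it is an affine subspace of $V^2$. To see this, translate the set so that it contains $0$. The nondegenerate quadratic form $(\tau,\lambda)\mapsto\tau\cdot\lambda$ then vanishes on its elements and on their pairwise sums, and hence on its linear span. This span therefore has dimension at most $k$.

In a piece not covered by (a)--(c), at least $2^k$ variables are large, and none of them is linked to a variable different from $1$. It follows that the indices of the large variables form an affine subspace of dimension $k$, and that all other variables equal $1$. By freeness, this subspace projects onto the first factor $V$. So it is the graph of an affine map
$$\tau\longmapsto c+\lambda(\tau),$$
with $c\in V$ and $\lambda$ linear. Its points are pairwise unlinked exactly when the bilinear form $\psi(\tau,\sigma)=\lambda(\tau)\cdot\sigma$ is alternating. Conversely, each $c\in V$ and each alternating $\psi$ give one remaining piece.

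In such a piece, the variables are just the $\fn_\tau$, all of them large, and the summand is
$$2^{-k\omega(\fn)}\prod_{\fp\mid\fn}(a^c,\delta)_\fp\ \prod_{\tau}\prod_{\fp\mid\fn_\tau}(a^{\lambda(\tau)},\delta)_\fp.$$
The first product equals $1$ by Hilbert reciprocity, because $a^c\in L$. Let $x_\tau\in C$ be the class of $\fn_\tau$. By \eqref{symbol} and \eqref{reciprocity}, the second product is $(-1)^E$ with
$$E=\sum_\tau\langle u^{\lambda(\tau)},x_\tau\rangle+\sum_{\{\sigma,\tau\}}\psi(\sigma,\tau)\langle x_\sigma,x_\tau\rangle,$$
where the last sum is over unordered pairs of distinct elements.

Let $T$ be the sum of $2^{-k\omega(\fn)}$ over all pairwise coprime large $\fn_\tau$ with $\N\fn\leq X$ and $\|a_1\|>X^t$, with no condition on their classes. By the estimate in (a), dropping the requirement that they be large changes $T$ by $o(X)$. So Lemma \ref{ddt} gives
\begin{equation}\label{T}
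T=A(t)\mathcal N(X)+o(X).
\end{equation}
If we prescribe all the classes $x_\tau$, the corresponding part of $T$ is $2^{-s2^k}T+o(X)$. Indeed, when the classes are detected by characters, every term involving a nonprincipal character is $o(X)$ by Lemma \ref{linear}, as in (c). Thus the piece attached to $(c,\psi)$ contributes
\begin{equation}\label{piece}
2^{-s2^k}\,T\sum_{(u_i),(x_\tau)}(-1)^E+o(X),
\end{equation}
where the sum is restricted by
\begin{equation}\label{constraints}
\sum_\tau x_\tau=x_*,\qquad u_i+z_i\in L,\quad\text{where }z_i=\sum_\tau\tau_ix_\tau\quad(1\leq i\leq k).
\end{equation}

Suppose first that $\psi=0$, so that $E=0$. There are $2^{sk}$ choices for the elements $u_i+z_i\in L$, and they determine the $u_i$ and $z_i$ because $G=U\oplus C$. The $x_\tau$ are then subject to $k+1$ independent linear conditions, which leaves $2^{s(2^k-k-1)}$ choices. Hence \eqref{piece} equals $2^{-s}T+o(X)$.

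Now suppose that $\psi\neq0$. Write $\psi(\sigma,\tau)=\beta(\sigma,\tau)+\beta(\tau,\sigma)$ with $\beta$ bilinear. Then
$$E=\sum_\tau\langle u^{\lambda(\tau)},x_\tau\rangle+\sum_{\sigma,\tau\in V}\beta(\sigma,\tau)\langle x_\sigma,x_\tau\rangle+\sum_\tau\beta(\tau,\tau)\langle-1,x_\tau\rangle.$$
By linearity, the first two sums depend on the $x_\tau$ only through $z_1,\dots,z_k$. Choose $\sigma_0,\tau_0\in V$ with $\psi(\sigma_0,\tau_0)=1$. Since $-1$ is not a square in $F$, we can also choose $y\in C$ with $\langle-1,y\rangle=1$. Add $y$ to $x_\tau$ for each $\tau\in\{0,\sigma_0,\tau_0,\sigma_0+\tau_0\}$. This involution fixes $\sum_\tau x_\tau$ and all $z_i$, so it preserves \eqref{constraints}. It changes $E$ by
$$\beta(\sigma_0,\sigma_0)+\beta(\tau_0,\tau_0)+\beta(\sigma_0+\tau_0,\sigma_0+\tau_0)=\psi(\sigma_0,\tau_0)=1.$$
Therefore the sum in \eqref{piece} vanishes.

Adding up the $2^k$ values of $c$, we find that the total is $2^{k-s}T+o(X)$. In view of \eqref{T} and \eqref{family}, this proves Proposition \ref{moments}. \qed

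\section{The arcsine law and the rank}

Call $K$ \emph{special} if the subgroup $W_K^0=W_K\cap(U\cup\delta U)$ is nontrivial. For all other $K$, a tuple is free if and only if it is linearly independent over $\F_2$.

\begin{lemma}\label{special}
There are $o(X)$ special fields in $\cf(X)$, and they contribute $o(X)$ to the count in Proposition \ref{moments}.
\end{lemma}

\begin{proof}
If $W_K$ contains some $u\in U\setminus\{1\}$, then $(u/\fp)=1$ for all $\fp\mid\fn$. If it contains $u\delta$, then $(-u/\fp)=1$ for all $\fp\mid\fn$, and $-u$ is not a square because $u$ is totally positive. In both cases, all prime factors of $\fn$ split in one of finitely many fixed quadratic extensions of $F$. Since $\sum\N\fp^{-1}$ diverges over the inert primes of each, this holds for only $o(X)$ ideals $\fn$.

Let $f_k(K)$ be the number of free $k$-tuples in $W_K$. If $W_K/W_K^0$ has dimension $r$, then
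$$f_k(K)=(\#W_K^0)^k\prod_{i=0}^{k-1}(2^r-2^i),\qquad\#W_K^0\leq2^{s+1}.$$
Hence $f_k(K)^2\ll_k1+f_{2k}(K)$. A free tuple always has $\|a_1\|>1$, so Proposition \ref{moments} with $t=0$ shows that $\sum_{K\in\cf(X)}f_{2k}(K)\ll_k X$. The second assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
Let $\mathcal P$ be the set of pairs $(K,a)$, where $K\in\cf(X)$ is not special and $a\in W_K$ satisfies $\|a\|>X^t$. Write $\dim W_K=r_K+1$. We want to count the pairs with $r_K=0$. Put
$$P_j(r)=\prod_{i=0}^{j-1}(2^r-2^i),\qquad \Pi_j=\prod_{i=1}^j(2^i-1).$$
The element $a$ can be completed to an independent $(j+1)$-tuple in $2^jP_j(r_K)$ ways. So Proposition \ref{moments} and Lemma \ref{special} give, for each $j\geq0$,
\begin{equation}\label{Pj}
\sum_{(K,a)\in\mathcal P}P_j(r_K)=\bigl(2A(t)+o(1)\bigr)\,\#\cf(X).
\end{equation}
Induction on $J$ shows that
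$$\sum_{j=0}^J(-1)^j\frac{P_j(r)}{\Pi_j}=\frac{(-1)^J}{\Pi_J}\prod_{i=1}^J(2^r-2^i).$$
The right hand side equals $1$ for $r=0$, and for integers $r\geq1$ it is zero or has sign $(-1)^J$. It is thus an upper bound for the indicator function of $r=0$ when $J$ is even, and a lower bound when $J$ is odd. We sum over $\mathcal P$, insert \eqref{Pj}, and let first $X$ and then $J$ tend to infinity. This yields
$$\lim_{X\to\infty}\frac{\#\{(K,a)\in\mathcal P:r_K=0\}}{\#\cf(X)}=2A(t)\sum_{j\geq0}\frac{(-1)^j}{\Pi_j}=2A(t)\prod_{j\geq1}(1-2^{-j})=\kappa A(t),$$
where we used Euler's identity for the infinite product.

The special fields have density zero. Moreover, $\|a\|\asymp|a|$, almost all $K\in\cf(X)$ have $\Delta=X^{1+o(1)}$, and $A$ is continuous. So the condition $\|a\|>X^t$ may be replaced by $|a|>\Delta^t$. This proves the theorem for each family of Section \ref{sec:coord}, and hence for their union.
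\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
Let $\frac12+\theta<t<1$, and suppose that $W_K=\{1,a\}$ with $|a|>\Delta^t$. Then $a$ must be the class provided by Lemma \ref{ambiguous}, and Proposition \ref{rank} applies with $H>\Delta^{t-1/2}$. Once $\Delta$ is large, we get $\mcl(K)\geq\Delta^\theta$ and $m(K)\geq\Delta^{c_F\theta}$. By Theorem \ref{main 2}, these fields have density $\kappa A(t)$. Now let $t$ decrease to $\frac12+\theta$.
\end{proof}

\medskip

\textbf{Concluding remarks:}

(1) We do not obtain density one, and the ambiguous ideal cannot give it. Since $A(1/2)=1/2$, Theorem \ref{main 2} shows that Proposition \ref{rank} gives nothing for half of the fields with $\#W_K=2$. We also do not claim that the exponent obtained for nonclassical lattices is optimal.

\medskip

(2) Our arguments are independent of \cite{KYZ}. In the arXiv version of that paper, Step II of Section 2 bounds the number of intervals in a nested union by a sum, where the construction appears to give a product. For this reason we have not been able to verify the exponents $1/12$ and $1/24$ quoted in the introduction. The statement that fields of bounded rank have density zero is not affected.

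\end{document}
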